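# The cobar diagonal of a suspension, computed in the path space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hess, Parent and Scott proved that for every pointed simplicial set $K$, the isomorphism $T\widetilde C(K)\cong\Omega C(EK)$ preserves diagonals. We give a short proof. Read in the simplicial path space, the Eilenberg–Mac Lane homotopy of a diagonal simplex is a sum of cross products, up to terms that do not contribute. The theorem then follows by multiplying a two-term coaction by a one-term coaction. The argument needs no case analysis of shuffles, and $K$ need not be reduced.

## 1. Introduction

Hess, Parent, Scott and Tonks [HPST] defined a diagonal $\psi$ on the cobar construction $\Omega C(X)$ of a 1-reduced simplicial set $X$. It is given by a recursion of Gugenheim and Munkholm [GM], applied to the recursively defined homotopy $\varphi$ of Eilenberg and Mac Lane [EML].

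The main theorem of Hess, Parent and Scott [HPS, Theorem 4.9] concerns the suspension $X=EK$ of an arbitrary pointed simplicial set. They show that $\psi$ is still defined, and that it is the multiplicative extension of the Alexander–Whitney diagonal of $K$.

**Previous proofs.** I know of two routes to this result.

1. The proof in [HPS, §4.1] expands the recursion for $\varphi$ into words in faces and degeneracies, indexed by shuffles. A case analysis decides which faces of these terms are degenerate (Lemma 4.3), and the surviving terms are evaluated (Proposition 4.4). Further arguments treat the higher homotopies, the differential and the vertices of $K$ (4.5–4.8).

2. One can first identify $\psi$ with Baues' explicit coproduct [B] and then specialize to suspensions; for the specialization see Quesney [Q, §4.2]. The identification is proved in [HPST, §5] for 1-reduced simplicial sets. Franz [F, Theorem 6.1] identifies the whole Gugenheim–Munkholm structure on the cochains of any simplicial set. On this route the work lies in these more general comparison theorems, whose proofs also examine the individual summands of the homotopy.

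**What is new.** The theorem is that of [HPS], in its full generality. Like [HPS], we compute $\bar\Delta\varphi$ and insert it into the Gugenheim–Munkholm recursion. The new point is that this computation is formal once one uses the coaction of a simplicial set on its path space. That coaction respects cross products, is trivial on $K$, and has two terms on the cone on $K$. The one-line product (12) below therefore replaces the shuffle analysis, and every sign in it is a Koszul sign.

No lemma of [HPS] and no comparison theorem is used. Besides the definitions, we need only two elementary properties of the shuffle map, (A) and (B) below. Both already underlie the definition of $\psi$, and their short proofs are recalled in §5.

The path space is Illusie's décalage [I]. Viewing derived operators as operators on a shifted simplicial object is a known idea; see Bökstedt and Ottosen [BO, §2]. Hörmann [H] uses total décalage to construct the Eilenberg–Zilber homotopy.

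## 2. Definitions and statement

We write $C$ for normalized chains over a commutative ring $R$, $\varepsilon$ for the augmentation, and $\widetilde C=\ker\varepsilon$. The Koszul sign rule is in force. A base vertex is written $*$. In formulas for simplices, $*$ also stands for its degeneracies. A simplicial set is *reduced* if it has one vertex.

### The Eilenberg–Zilber maps

For $n$-simplices $u$ of $X$ and $v$ of $Y$, the Alexander–Whitney map and diagonal are
$$f(u,v)=\sum_{i=0}^n u(0,\dots,i)\otimes v(i,\dots,n),\qquad \Delta u=f(u,u).$$
For reduced $X$ and $n>0$, put $\bar\Delta u=\Delta u-u\otimes *-*\otimes u$.

Let $\nabla:C(X)\otimes C(Y)\to C(X\times Y)$ be the shuffle map, and write $u\times v=\nabla(u\otimes v)$. In particular, $u\times *=(u,*)$ and $*\times v=(*,v)$.

The Eilenberg–Mac Lane homotopy $\varphi:C_n(X\times Y)\to C_{n+1}(X\times Y)$ is zero for $n=0$. For $n>0$ it is defined by
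$$\varphi=-\varphi'+(\nabla f)'s_0.\tag{1}$$
The prime denotes the *derived operator*, obtained by raising the index of every face and degeneracy by one. The recursion is read on unnormalized chains, and $\varphi$ descends to normalized chains [EML, §2].

The maps $f,\nabla,\varphi$ are natural in $X$ and $Y$. They have the following standard properties.

**(A)** $\Delta(u\times v)=\Delta u\times\Delta v$, where
$$(u_1\otimes u_2)\times(v_1\otimes v_2)=(-1)^{|u_2||v_1|}(u_1\times v_1)\otimes(u_2\times v_2).$$

**(B)** $f(u\times *)=u\otimes *$, $\ f(*\times v)=*\otimes v$, and $\varphi(u\times v)=0$.

### The cobar diagonal

The cobar construction $\Omega D$ of a connected chain coalgebra $D$ is the tensor algebra on the elements $[u]=s^{-1}u$, for $u\in D_{>0}$. Its differential is $d[u]=-[du]+(s^{-1}\otimes s^{-1})\bar\Delta u$. We set $[u]=0$ if $|u|=0$.

For reduced $X$, define maps $F_k:C(X\times X)\to\Omega(C(X)\otimes C(X))$ of degree $-1$ by
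$$F_1(z)=[fz],\qquad F_k=-\sum_{\substack{i+j=k\\ i,j\ge1}}(F_i\otimes F_j)\Delta\varphi\quad(k\ge2),\tag{2}$$
where the two tensor factors are concatenated. Every $F_i$ vanishes in degree $0$, so $\Delta$ may be replaced by $\bar\Delta$ in (2).

Milgram's algebra map $q:\Omega(C(X)\otimes C(X))\to\Omega C(X)\otimes\Omega C(X)$ is given, for $|u|,|v|>0$, by
$$q[u\otimes *]=[u]\otimes1,\qquad q[*\otimes v]=1\otimes[v],\qquad q[u\otimes v]=0.$$
The *cobar diagonal* is the algebra map $\psi:\Omega C(X)\to\Omega C(X)\otimes\Omega C(X)$ with
$$\psi[u]=q\sum_{k\ge1}F_k(u,u)$$
for nondegenerate simplices $u$ of positive dimension, provided these sums are finite. Finiteness requires proof when $X$ is not 1-reduced.

### The suspension

Let $K$ be a pointed simplicial set. Its suspension $EK$ is the reduced simplicial set whose simplices other than $*$ are uniquely of the form $s_0^i\sigma x$, with $i\ge0$ and $x\ne *$ a simplex of $K$. Here $\sigma x$, written $(1,x)$ in [HPS], has dimension $|x|+1$, and
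$$\sigma *=s_0*,\qquad \partial_0\sigma x=*,\qquad \partial_{i+1}\sigma x=\sigma\partial_ix\ \ (|x|>0),\qquad s_{i+1}\sigma x=\sigma s_ix.\tag{3}$$

Regard $C(K)=R{*}\oplus\widetilde C(K)$ as the words of length at most one in the tensor algebra $T\widetilde C(K)$, with $*$ as the unit. Extend $d$ as a derivation, and extend $\Delta$ and $\varepsilon$ as algebra maps. This makes $T\widetilde C(K)$ a dg bialgebra, called a chain Hopf algebra in [HPS].

**Theorem** (Hess–Parent–Scott). *Let $K$ be any pointed simplicial set. Then $F_k(\sigma x,\sigma x)=0$ for every simplex $x$ of $K$ and every $k\ge3$, so $\psi$ is defined on $\Omega C(EK)$. The map*
$$\alpha:C(K)\to\Omega C(EK),\qquad \alpha(x)=\varepsilon(x)1+[\sigma x],$$
*extends to a natural isomorphism of dg bialgebras*
$$\widehat\alpha:T\widetilde C(K)\xrightarrow{\ \cong\ }(\Omega C(EK),\psi).$$
*In particular, $\psi$ is a coassociative, counital chain map.*

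## 3. The path space

Let $Z$ be reduced. Its *path space* $PZ$ has $(PZ)_n=Z_{n+1}$, with $i$-th face $\partial_{i+1}$ and $i$-th degeneracy $s_{i+1}$. Its base vertex is $s_0*$. Clearly $P(X\times Y)=PX\times PY$. There are three natural maps:

- the simplicial map $p=\partial_0:PZ\to Z$;
- the map $\sigma:C_n(PZ)\to C_{n+1}(Z)$ that is the identity on simplices;
- the cone operator $e=s_0:C_n(PZ)\to C_{n+1}(PZ)$, which is defined on normalized chains because $s_0s_{i+1}=s_{i+2}s_0$.

We have $pe=\sigma$ because $\partial_0s_0=\mathrm{id}$. We have $\sigma e=0$ because $s_0u$ is degenerate in $Z$.

By definition, applying a derived operator in $X\times Y$ means applying the original operator in $PX\times PY$. So (1) says
$$\varphi\sigma=\sigma(\nabla fe-\varphi).\tag{4}$$
All the maps in (4) preserve degenerate chains, so it holds on normalized chains.

In $PZ$, the simplex $eu$ is the cone on $u$ with initial vertex $*$. Indeed, for $u\in(PZ)_n$ and $0\le i\le n$, the identities $\partial_1s_0=\mathrm{id}$ and $\partial_{j+2}s_0=s_0\partial_{j+1}$ give
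$$(eu)(0)=*,\qquad (eu)(0,\dots,i+1)=e\bigl(u(0,\dots,i)\bigr),\qquad (eu)(i+1,\dots,n+1)=u(i,\dots,n),$$
with all faces taken in $PZ$. Hence
$$fe(u,v)=*\otimes ev+(e\otimes\mathrm{id})f(u,v).\tag{5}$$

Now consider the coaction
$$\delta=(\mathrm{id}\otimes p)\Delta:C(PZ)\to C(PZ)\otimes C(Z).$$
Put $u=v$ in (5). Applying $\mathrm{id}\otimes p$ and $p\otimes p$, respectively, gives
$$\delta eu=*\otimes\sigma u+(e\otimes\mathrm{id})\delta u,\tag{6}$$
$$\Delta\sigma u=*\otimes\sigma u+(\sigma\otimes\mathrm{id})\delta u.\tag{7}$$
By (A) and the naturality of $\nabla$ with respect to $p$,
$$\delta(u\times v)=\delta u\times\delta v.\tag{8}$$
Finally, on chains of the fibre $p^{-1}(*)$ we have $pu=\varepsilon(u)*$. Together with (7), this gives
$$\delta u=u\otimes *\quad\text{and}\quad\bar\Delta\sigma u=0\qquad\text{for }u\in C\bigl(p^{-1}(*)\bigr).\tag{9}$$

## 4. Proof of the theorem

By (3), the map $x\mapsto\sigma x$ identifies $K$ with a pointed simplicial subset of the fibre of $p:PEK\to EK$. Under this identification the two meanings of $\sigma$ agree. Likewise, $K\times K$ lies in the fibre of $P(EK\times EK)\to EK\times EK$.

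Fix a simplex $x$ of $K$, of any dimension $\ge0$. Write $\Delta x=\sum x_1\otimes x_2$ for its full diagonal in $C(K)$.

**Step 1: the homotopy.** By (4) and (5),
$$\varphi(\sigma x,\sigma x)=\sigma(*\times ex)+\sum\sigma(ex_1\times x_2)-\sigma\varphi(x,x).\tag{10}$$
The first term is $*\times\sigma ex=0$. By naturality, $\varphi(x,x)$ is a chain of $K\times K$, so $\bar\Delta$ kills the last term by (9).

For the middle terms, (6) and (9) give
$$\delta ex_1=ex_1\otimes *+*\otimes\sigma x_1,\qquad \delta x_2=x_2\otimes *.\tag{11}$$
Multiplying these by means of (8), we get
$$\delta(ex_1\times x_2)=(ex_1\times x_2)\otimes *+(-1)^{(|x_1|+1)|x_2|}(*\times x_2)\otimes(\sigma x_1\times *).\tag{12}$$
Therefore, by (7),
$$\bar\Delta\varphi(\sigma x,\sigma x)=\sum(-1)^{(|x_1|+1)|x_2|}(*\times\sigma x_2)\otimes(\sigma x_1\times *).\tag{13}$$

**Step 2: the diagonal.** Both tensor factors in (13) are cross products. By (B), they are killed by $\varphi$, and hence by every $F_i$ with $i\ge2$. So (2) gives $F_k(\sigma x,\sigma x)=0$ for $k\ge3$.

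Using (9) for $F_1$, and (13) and (B) for $F_2$, we find
$$F_1(\sigma x,\sigma x)=[\Delta\sigma x]=[\sigma x\otimes *]+[*\otimes\sigma x],$$
$$F_2(\sigma x,\sigma x)=\sum(-1)^{|x_1||x_2|}\,[*\otimes\sigma x_2]\,[\sigma x_1\otimes *].$$
The last sign is the product of the minus sign in (2), the sign in (13), and the sign $(-1)^{|x_2|+1}$ from moving $F_1$ past $*\times\sigma x_2$. Applying $q$ interchanges two elements of degrees $|x_2|$ and $|x_1|$, which cancels it. Thus
$$\psi[\sigma x]=[\sigma x]\otimes1+1\otimes[\sigma x]+\sum[\sigma x_1]\otimes[\sigma x_2].$$
Add $\varepsilon(x)\,1\otimes1$ to both sides. By the counit identities in $C(K)$, the result is
$$\psi\alpha(x)=\sum\alpha(x_1)\otimes\alpha(x_2).\tag{14}$$

**Step 3: the isomorphism.** The nondegenerate simplices of $EK$ of positive dimension are the $\sigma x$ with $x\ne *$ nondegenerate. Hence $\sigma:\widetilde C(K)\to C_{>0}(EK)$ takes the basis $\{x-\varepsilon(x)*\}$ bijectively to a basis. So $\alpha$ extends to a natural isomorphism $\widehat\alpha$ of augmented graded algebras.

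We have $d\sigma x=-\sigma dx$. For $|x|>0$ this follows from (3), and for $|x|=0$ both sides vanish. Since $\bar\Delta\sigma x=0$ by (9), we get $d[\sigma x]=[\sigma dx]$. So $\widehat\alpha$ is a chain map.

By (14), the algebra maps $\psi\widehat\alpha$ and $(\widehat\alpha\otimes\widehat\alpha)\Delta$ agree on generators, so they are equal. Thus $\widehat\alpha$ carries the diagonal of the dg bialgebra $T\widetilde C(K)$ to $\psi$. This proves all the assertions. ∎

**Example.** Let $K=S^0$, with non-base vertex $x$. Then $EK\times EK$ is the torus with two triangles, and $(\sigma x,\sigma x)$ is its diagonal edge. Formula (10) says that $\varphi$ sends this edge to the upper triangle. Formula (13) lists the other two sides of that triangle. Formula (14) says that $1+[\sigma x]$ is group-like.

## 5. The two standard properties

Properties (A) and (B) are classical; see [EMo, §17] and [EML, Theorem 2.1a]. We recall their proofs for completeness. Let $u$ and $v$ be simplices of dimensions $m$ and $n$.

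**(A).** By definition, $u\times v$ is the sum of the images of the top simplices of $\Delta^m\times\Delta^n$, with signs. These simplices are the lattice paths $\gamma$ from $(0,0)$ to $(m,n)$. The sign is $(-1)^{a(\gamma)}$, where $a(\gamma)$ counts the pairs consisting of a vertical step and a later horizontal step.

The diagonal cuts $\gamma$ at each of its vertices $(i,j)$ into two paths $\gamma_1,\gamma_2$. Every pair of paths meeting at $(i,j)$ arises exactly once, and
$$a(\gamma)=a(\gamma_1)+a(\gamma_2)+(m-i)j.$$
The last summand is the Koszul exponent in (A).

**(B).** The two formulas for $f$ hold because the degeneracies of $*$ vanish in normalized chains. By naturality, $\varphi(u\times v)$ lies in the image of $C_{m+n+1}(\Delta^m\times\Delta^n)$, and this module is zero. ∎

## References

Numbered statements in papers with an arXiv identifier refer to the arXiv version.

[B] H.-J. Baues, *The double bar and cobar constructions*, Compositio Math. 43 (1981), 331–341.

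[BO] M. Bökstedt and I. Ottosen, *An alternative approach to homotopy operations*, arXiv:math/0411595.

[EML] S. Eilenberg and S. Mac Lane, *On the groups $H(\Pi,n)$, II*, Ann. of Math. 60 (1954), 49–139.

[EMo] S. Eilenberg and J. C. Moore, *Homology and fibrations I*, Comment. Math. Helv. 40 (1966), 199–236.

[F] M. Franz, *An $A_\infty$-version of the Eilenberg–Moore theorem*, arXiv:2311.16947.

[GM] V. K. A. M. Gugenheim and H. J. Munkholm, *On the extended functoriality of Tor and Cotor*, J. Pure Appl. Algebra 4 (1974), 9–29.

[H] F. Hörmann, *Lectures on bar and cobar*, arXiv:2507.15133.

[HPS] K. Hess, P.-E. Parent and J. Scott, *A chain coalgebra model for the James map*, Homology Homotopy Appl. 9 (2007), no. 2, 209–231; arXiv:math/0609444.

[HPST] K. Hess, P.-E. Parent, J. Scott and A. Tonks, *A canonical enriched Adams–Hilton model for simplicial sets*, Adv. Math. 207 (2006), 847–875; arXiv:math/0408216.

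[I] L. Illusie, *Complexe cotangent et déformations II*, Lecture Notes in Math. 283, Springer, 1972.

[Q] A. Quesney, *Homotopy BV-algebra structure on the double cobar construction*, arXiv:1305.3150.
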